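# Real spectrum and eigenfunction expansion of a Laplacian moving boundary problem with arbitrary kinetic undercooling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider infinitesimal deformations of a disk that travels through a Laplacian field in the plane. The boundary condition is of kinetic undercooling type, as in models of streamer discharges and Hele-Shaw bubbles. Ebert, Meulenbroek and Schäfer solved the linearized problem when the regularization parameter $\epsilon$ equals 1. We solve it for every $\epsilon>0$. We prove that all temporal eigenvalues are real and simple, that they approach the negative integers, and that they obey an exact product formula. The key step is a continuation of the eigenvalue equation to the imaginary axis, where it describes a damped string. The initial value problem is then solved by a contour integral. It yields exponential stability, a universal slow manifold, and an eigenfunction expansion that converges in the same region as for $\epsilon=1$.

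## 1. Introduction

### 1.1. The problem in its physical and mathematical setting

A streamer is a weakly ionized region that advances into a gas under a strong electric field. When its charged surface layer is thin, the layer can be replaced by an interface driven by a harmonic potential. The same equations govern a bubble in a Hele-Shaw cell, and they are ill posed unless regularized. For streamers, the thickness of the layer provides a regularization of the kind known in solidification as kinetic undercooling [1, 2]. The ratio of this thickness to the radius of the body is the only parameter, $\epsilon$.

Circles translate uniformly for every $\epsilon$. Their stability cannot be decided locally, because a perturbation grows on the front half while it is swept towards the back. Ebert, Meulenbroek and Schäfer [1], extending [2], reduced the linear problem to one PDE and integrated it for $\epsilon=1$. They found linear stability, a universal slow manifold, and a convergent expansion in eigenfunctions with eigenvalues $0,-1,-2,\dots$. They expected this behavior to persist for all $\epsilon>0$, including the physically relevant small values.

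Two later papers pursue this expectation. Tanveer, Schäfer, Brau and Ebert [3] proved that the spectrum is discrete and that all nonzero eigenvalues have negative real part. They also computed a sequence of real eigenvalues and analyzed its limit $\epsilon\to0$. Kao, Brau, Ebert, Schäfer and Tanveer [4] studied the initial value problem, largely by asymptotic and numerical methods. They proved convergence to a shifted circle under an analyticity hypothesis on the long-time behavior.

To our knowledge, it has remained open for $\epsilon\ne1$ whether complex eigenvalues exist and whether the eigenfunctions represent the solution. The eigenfunctions are singular at the back, and self-adjoint theory does not apply to them. We settle both questions. Nonlinear effects, such as nonsmooth travelling waves [5] and corners [6], are outside the scope of this paper.

### 1.2. Main results and structure of the paper

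A perturbation is described by a function $\beta(\omega,\tau)$ of time $\tau$ that is holomorphic for $\omega$ in the unit disk $\mathbb D$. The front is $\omega=1$ and the back is $\omega=-1$. We prove the following for every $\epsilon>0$.

**(I) Spectrum.** All eigenvalues are real and algebraically simple. They form a sequence $0=\lambda_0>\lambda_1>\cdots$ with
$$\lambda_n+n\to0,\qquad \prod_{n\ge1}\frac{|\lambda_n|}{n}=\Big(1+\frac1\epsilon\Big)2^{-1/\epsilon}.$$

**(II) Smooth perturbations.** The solution is given by the integral (4.7). Away from the back it is asymptotic to all orders to $\sum g_nU_n(\omega)e^{\lambda_n\tau}$, where $U_n$ are the eigenfunctions and the $g_n$ are given by (4.8) and (4.11). On the whole closed disk it tends exponentially to the constant $g_0$, a shift of the circle. For $\epsilon<1$ we have $-1<\lambda_1<0$, and the term $n=1$ is the leading correction everywhere, including the back.

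**(III) Perturbations analytic at the front.** The series converges to the solution in an explicit region, which exhausts $\overline{\mathbb D}\setminus\{-1\}$ as $\tau\to\infty$.

The proof of (I) uses the Hermite–Biehler mechanism [7], whose connection with damped vibrations is well known [8]. A passage to the imaginary axis was used by Weir [9] to prove reality of the spectrum of a different non-self-adjoint operator. The new observation here is that the eigenvalues are the nonpositive zeros of the odd part of the characteristic function of a damped string.

Section 2 recalls the model. Section 3 treats the spectrum and Section 4 the initial value problem. Section 5 gives examples. The appendix contains the estimates for large $\lambda$ and is independent of the conclusions drawn from them.

## 2. The model and its linearization

### 2.1. The linear stability equation

The body has area $\pi$ and lies in the plane of the complex coordinate $Z$. Outside it, the potential $\varphi$ is harmonic and $\varphi-\operatorname{Re}Z$ is bounded. On the boundary,
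$$\varphi=\epsilon\,\partial_n\varphi,\qquad v_n=\partial_n\varphi ,$$
where $v_n$ is the outward normal velocity. The unit circle translates with speed $2/(1+\epsilon)$, and we let $\tau$ be the distance it has travelled.

The exterior of a perturbed circle is the image of $\mathbb D$ under $Z=1/\omega+\tau+\eta\beta(\omega,\tau)$. Put $a=1/\epsilon$. To first order in $\eta$, the center of mass lies at $\tau+\eta\beta(0,\tau)$, and $\beta$ obeys [1, §3.2]
$$A\,\partial_\tau\beta=B\beta,\qquad A=\omega\partial_\omega+1+a,\qquad B=\tfrac12\partial_\omega\,\omega(1-\omega^2)\partial_\omega+a\partial_\omega. \tag{2.1}$$

As in [1], initial data $\beta_{\rm in}=\sum b_k\omega^k$ are smooth up to the boundary. This means that all norms $\|\beta_{\rm in}\|_s=\sum(1+k)^s|b_k|$ are finite. We call this space $\mathcal S$. Constants may depend on $a$ throughout.

### 2.2. A conserved norm and well-posedness

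In Taylor coefficients, with $b_{-1}=0$, Eq. (2.1) reads
$$2(k+1+a)\,\dot b_k=(k+1)\big[(k+1+2a)b_{k+1}-(k-1)b_{k-1}\big]. \tag{2.2}$$
The equations with $k\ge1$ do not contain $b_0$. We write them as $\dot b=Jb$ and introduce the Hilbert space $\mathcal H$ with norm
$$\|b\|^2=\sum_{k\ge1}W_k|b_k|^2,\qquad W_k=k(k+1+a)\frac{\Gamma(k+1+2a)}{\Gamma(k+2)}\sim k^{2a+1}.$$
One checks that $W_kJ_{k,k+1}=-W_{k+1}J_{k+1,k}$. In an orthonormal basis, $J$ is therefore a skew Jacobi matrix with entries $\pm\alpha_k$, where $\alpha_k\sim k/2$. Since $\sum1/\alpha_k=\infty$, Carleman's criterion [10] shows that $J$ is skew-adjoint on its maximal domain. Hence $e^{\tau J}$ is unitary.

If $W_k$ is replaced by $\min(k,k_0)^sW_k$, the time derivative of the squared norm is at most $C_s$ times the squared norm, uniformly in $k_0$. Gronwall's inequality then shows that rapid decrease is preserved. Thus (2.1) has a unique solution in $\mathcal S$, and it depends continuously on $\beta_{\rm in}$.

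Finally, $J$ has no kernel in $\mathcal H$. A nonzero solution of $Jb=0$ has $b_k\sim ck^{-1-a}$ for odd $k$, with $c\neq0$, so its norm is infinite.

## 3. The temporal eigenvalues for arbitrary $\epsilon$

### 3.1. The eigenvalue equation and its characteristic function

The ansatz $\beta=e^{\lambda\tau}u(\omega)$ gives
$$L_\lambda u:=2(\lambda A-B)u=\omega(\omega^2-1)u''+(3\omega^2+2\lambda\omega-1-2a)u'+2\lambda(1+a)u=0. \tag{3.1}$$
This is a Heun equation. Its exponents are $0,-2a$ at $\omega=0$, and $0,a\mp\lambda$ at $\omega=\pm1$. At infinity the solutions behave as $1$ and $\omega^{-2}$. Following [3], we call $\lambda$ an *eigenvalue* if (3.1) has a nonzero solution holomorphic near $[0,1]$.

We use two Frobenius solutions, both entire in $\lambda$:

- $U(\omega,\lambda)=\sum c_k(\lambda)\omega^k$ with $c_0=1$. It is holomorphic off the cuts $(-\infty,-1]$ and $[1,\infty)$.
- $V(\omega,\lambda)=\omega^{-2}(1+O(1/\omega))$. It is holomorphic off $[-1,1]$.

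The equation implies $U(-\omega,-\lambda)=U(\omega,\lambda)$ and $U(\omega,0)=1$. Off $[-1,1]$ we define
$$m=(1-\omega^{-2})^{-a}\Big(\frac{\omega-1}{\omega+1}\Big)^{\lambda},\qquad \rho=\omega(\omega^2-1)\,m,\qquad \{u\}=\rho\,(u'V-uV'),$$
with $m(\infty)=1$. Then
$$mL_\lambda u=(\rho u')'+2\lambda(1+a)mu,\qquad mV\,L_\lambda u=\{u\}'. \tag{3.2}$$
Every solution of (3.1) in a sector at infinity has a finite limit $u(\infty)$, and $\{u\}=2u(\infty)$. The limit vanishes exactly when $u$ is a multiple of $V$.

Now put
$$F(\lambda)=U(+i\infty,\lambda),\qquad D(\lambda)=\frac{F(\lambda)-F(-\lambda)}{2i}.$$
The function $F$ is entire, since it equals $\frac12\{U\}$ at $\omega=i$. By symmetry, $U(-i\infty,\lambda)=F(-\lambda)=\overline{F(\bar\lambda)}$. So $D$ is odd and equals $\operatorname{Im}F$ on the real axis, while $F$ is real on the imaginary axis. On either cut, the jump $j=U(\omega+i0)-U(\omega-i0)$ solves (3.1), and
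$$\{j\}=2j(\infty)=4iD(\lambda). \tag{3.3}$$
At an eigenvalue there is no jump across $(1,\infty)$. Hence every eigenvalue is a zero of $D$.

### 3.2. A damped string on the imaginary axis

Let $\omega=i\tan(\theta/2)$ with $0<\theta<\pi$, and write $\sigma=i\lambda$ and $U=e^{\sigma\theta/2}\psi$. Then (3.1) becomes
$$(\mu\psi_\theta)_\theta=\mu\Big(\frac{\sigma^2}4+\sigma d\Big)\psi,\qquad \mu=\tan\frac\theta2\,\sin^{2a}\frac\theta2,\qquad d=\frac{1+a-a\cos\theta}{2\sin\theta}. \tag{3.4}$$
This is the equation of a string with damping $d$, and $d>0$ for every $a>0$.

Suppose that $F(\lambda)=0$. Then $U$ is a multiple of $V$, so $\psi=O((\pi-\theta)^2)$ and $\psi_\theta=O(\pi-\theta)$. We multiply (3.4) by $\bar\psi$ and integrate. The boundary terms vanish, and
$$\frac{\sigma^2}4\int\mu|\psi|^2+\sigma\int\mu d|\psi|^2+\int\mu|\psi_\theta|^2=0 .$$
All three integrals are finite and positive, which forces $\operatorname{Re}\sigma<0$. We conclude that
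$$F(\lambda)\neq0\quad\text{for }\operatorname{Im}\lambda\le0. \tag{3.5}$$

### 3.3. Reality and simplicity of the zeros of $D$

Write $\langle\lambda\rangle=2+|\lambda|$. The appendix proves that, for some $K$,
$$|F(\lambda)|\le K\langle\lambda\rangle^K\max(1,|e^{i\pi\lambda}|). \tag{3.6}$$
It also proves that, as $|\lambda|\to\infty$ in any half-plane $\operatorname{Im}\lambda\le c$,
$$F(\lambda)e^{-i\pi\lambda}\to C_a:=\frac{\Gamma(1+2a)}{\Gamma(1+a)\Gamma(2+a)}. \tag{3.7}$$

In particular, $F$ is bounded on the real axis. By (3.6) and the Phragmén–Lindelöf principle, it is bounded in the upper half-plane. Since $c$ in (3.7) is arbitrary, it follows that
$$D(\lambda)=C_a\sin\pi\lambda+o\big(e^{\pi|\operatorname{Im}\lambda|}\big)\qquad(|\lambda|\to\infty). \tag{3.8}$$
By Rouché's theorem, $D$ has exactly $2n+1$ zeros in $|\lambda|<n+\frac12$ for large $n$, counted with multiplicity.

We next count real zeros. By (3.5), $Fe^{-i\pi\lambda}$ has a continuous logarithm in the closed lower half-plane that vanishes at $0$. This logarithm is real on the negative imaginary axis. By (3.7) it therefore tends to the real number $\log C_a$ at infinity. Thus on the real axis
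$$\arg F(0)=0,\qquad \arg F(\lambda)=\pi\lambda+o(1).$$
For large $n$, the argument takes each of the values $-n\pi,\dots,n\pi$ in the interval $|\lambda|<n+\frac12$. This gives $2n+1$ distinct real zeros of $D=\operatorname{Im}F$, which exhaust the count.

Hence **all zeros of $D$ are real and simple**. We denote them by $0$ and $\pm\lambda_n$, with $0>\lambda_1>\lambda_2>\cdots$. Applying (3.8) on small circles around $-n$ gives
$$\lambda_n+n\to0,\qquad (-1)^nD'(\lambda_n)\to\pi C_a. \tag{3.9}$$

### 3.4. Identification of the eigenvalues

For real $\lambda<a$ the second exponent at $\omega=1$ is positive. Every solution then has a finite limit there, independent of the direction of approach. In particular $j(1)=0$.

Let $\lambda=\lambda_n<0$. By (3.3), $j$ also vanishes at infinity. On $(1,\infty)$ the real function $j/i$ satisfies $(\rho u')'=2|\lambda|(1+a)mu$, with $\rho,m>0$. It has neither a positive maximum nor a negative minimum, so $j\equiv0$. Thus $U$ is single valued and bounded near $\omega=1$, and hence holomorphic there. So $\lambda_n$ is an eigenvalue, as is $\lambda_0=0$. The eigenfunctions
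$$U_n=U(\cdot,\lambda_n)$$
are holomorphic off $(-\infty,-1]$.

For a positive zero $\lambda=-\lambda_n$, symmetry shows that $U$ is holomorphic at $-1$. If it were also holomorphic at $1$, it would be entire and bounded, hence constant. This is impossible for $\lambda\neq0$, so the positive zeros are not eigenvalues.

Finally, suppose that $L_{\lambda_n}u=-2AU_n$ has a solution holomorphic near $[0,1]$. It differs from $\partial_\lambda U$ by a multiple of $U_n$. Then both $j$ and $\partial_\lambda j$ vanish on $(1,\infty)$, and (3.3) gives $D'(\lambda_n)=0$, a contradiction. There are thus no Jordan chains.

To summarize, **the eigenvalues are exactly $\lambda_0,\lambda_1,\dots$, and each is algebraically simple.**

### 3.5. A product formula for the relaxation rates

Write $U(is,\lambda)=1+i\lambda\,u(s)+O(\lambda^2)$. Then $u(0)=0$, and (3.1) gives
$$\big(s^{1+2a}(1+s^2)^{1-a}u'\big)'=2(1+a)s^{2a}(1+s^2)^{-a}.$$
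Integrating twice and exchanging the order of integration, we find
$$D'(0)=u(\infty)=\frac{1+a}{a}\int_0^\infty\big[1-(1+s^{-2})^{-a}\big]ds=\frac{(1+a)\sqrt\pi\,\Gamma(a+\frac12)}{\Gamma(1+a)}. \tag{3.10}$$

We apply Jensen's formula to $D(\lambda)/\sin\pi\lambda$ on the circles $|\lambda|=n+\frac12$. On these circles the quotient tends uniformly to $C_a$. The result is
$$\prod_{n\ge1}\frac{\lambda_n^2}{n^2}=\frac{D'(0)}{\pi C_a}=\frac{(1+a)^2}{4^a},$$
where the last step uses the duplication formula. This completes the proof of (I).

### 3.6. Position of the slowest mode

The behavior at the back will depend on how $|\lambda_1|$ compares with $a$. Let $0\le\lambda<a$. By the local theory at $\omega=1$, the function $V$ is jointly continuous in $\lambda$ and $\omega\in[1,\infty)$, and $(\omega-1)V'\to0$ as $\omega\to1$.

For $0<\lambda<a$ the jump $j$ is nonzero, since $\lambda$ is not an eigenvalue. It therefore spans the solutions that vanish at $\omega=1$. By (3.3), $D(\lambda)=0$ in this range if and only if $V(1,\lambda)=0$.

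First let $a>1$. The function $h=\omega^{-2}(1-\omega^{-2})^{a-1}$ satisfies
$$L_1h=2(a-1)\frac{\omega-1}{\omega+1}\,h .$$
We integrate the second identity (3.2), with $u=h$ and $\lambda=1$, over $(1,\infty)$. Since $mh=(\omega+1)^{-2}$ and $\rho h'\to(a-1)/2$ at $\omega=1$, this gives
$$V(1,1)=-4\int_1^\infty\frac{\omega-1}{(\omega+1)^3}\,V(\omega,1)\,d\omega .$$
So $V(\cdot,1)$ is negative somewhere. In contrast, $V(\omega,0)=2\int_\omega^\infty\rho^{-1}$ is positive on $[1,\infty)$. As $\lambda$ increases, a first zero cannot appear at infinity. It cannot appear at an interior point either, where it would be a double zero. Hence $V(1,\lambda)=0$ for some $0<\lambda<1$.

Next let $a<1$ and $0<\lambda<a$. Then
$$L_\lambda\omega^{-2}=2(a-1)(\lambda\omega^{-2}+2\omega^{-3})<0 .$$
By (3.2), the quantity $\rho\omega^{-4}(\omega^2V)'=-\{\omega^{-2}\}$ increases as long as $V>0$. It vanishes at infinity. Integrating inwards, we find that it is negative and that $\omega^2V\ge1$ on $[1,\infty)$. So $V(1,\lambda)\ne0$.

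For $a=1$ we have $\lambda_1=-1$ by [1]. Altogether,
$$|\lambda_1|<1<a\quad(\epsilon<1),\qquad |\lambda_1|\ge a\quad(\epsilon\ge1). \tag{3.11}$$

## 4. Solution of the initial value problem

### 4.1. The transform of the initial condition

We use the variables
$$y=\frac{1-\omega}{1+\omega}=e^{-x},\qquad t=\log\frac{\omega+1}{\omega-1}.$$
Here $|\operatorname{Im}x|\le\pi/2$ for $|\omega|\le1$, and $|\operatorname{Im}t|\le\pi/2$ for $|\omega|\ge1$. Also $\operatorname{Re}t=-\log|y|$.

The appendix proves the following bounds for $\omega\ne\pm1$, with $K$ independent of $\lambda$:
$$|U|\le K\langle\lambda\rangle^Ke^{K|x|}\max(1,|e^{\lambda x}|)\quad\text{for }\omega\text{ in a bounded set}, \tag{4.1}$$
$$|mV|\le K\langle\lambda\rangle^Ke^{K|t|}\max(1,|e^{-\lambda t}|)\quad\text{for }|\omega|\ge1, \tag{4.2}$$
$$|U|\le C\langle\lambda\rangle^Ke^{\pi|\operatorname{Im}\lambda|/2}\quad\text{for }|\omega|\le1. \tag{4.3}$$
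The last bound holds for $\operatorname{Re}\lambda$ in a compact subset of $(-a,a)$. If a neighborhood of $\omega=-1$ is excluded, it holds for $\operatorname{Re}\lambda$ in any compact subset of $(-\infty,a)$.

Expand $mV=\sum_{k\ge1}\kappa_k(\lambda)\omega^{-k-1}$, where $\kappa_1=1$, and define
$$N(\lambda)=\sum_{k\ge1}(k+1+a)\,\kappa_k(\lambda)\,b_k=\frac1{2\pi i}\oint mV\,A\beta_{\rm in}\,d\omega . \tag{4.4}$$
The integral surrounds $[-1,1]$ counterclockwise. It applies when $\beta_{\rm in}$ is holomorphic near $\overline{\mathbb D}$.

Fix a vertical strip of the $\lambda$-plane. Cauchy's estimate on $|\omega|=1+1/k$, together with (4.2), gives
$$|\kappa_k|\le Ck^{K'}\langle\lambda\rangle^Ke^{\pi|\operatorname{Im}\lambda|/2},$$
with $K'$ depending on the strip. So $N$ is entire for every $\beta_{\rm in}\in\mathcal S$.

By (3.2), $\oint mVL_\lambda u\,d\omega=0$ for polynomials $u$. Replacing $\beta_{\rm in}$ by $A^{-1}B\beta_{\rm in}$ therefore multiplies $N$ by $\lambda$, and by continuity this holds on $\mathcal S$. Iterating, for each strip and each $q$ we find an $s$ such that
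$$|N(\lambda)|\le C\|\beta_{\rm in}\|_s\,\langle\lambda\rangle^{-q}e^{\pi|\operatorname{Im}\lambda|/2}. \tag{4.5}$$

### 4.2. Integral representation of the solution

Let $\beta_{\rm in}$ first be a polynomial and let $\lambda$ be nonreal. Consider
$$L_\lambda u=2A\beta_{\rm in}.$$
At each of the points $0,\pm1$ this equation has a holomorphic solution, since no exponent there is a positive integer. Neither $\lambda$ nor $-\lambda$ is an eigenvalue. Hence there are unique solutions $u_+$, holomorphic at $0$ and $1$, and $u_-$, holomorphic at $0$ and $-1$. They depend analytically on $\lambda$, and
$$u_+-u_-=\nu(\lambda)U$$
for some function $\nu$.

To find $\nu$, we integrate (3.2) for $u_+$ around a large circle, starting and ending on the cut $(-\infty,-1)$. The function $u_-$ has no jump there, so the jump of $u_+$ is $\nu j$. By (3.3) we obtain $4\pi iN=4i\nu D$, that is,
$$\nu(\lambda)=\frac{\pi N(\lambda)}{D(\lambda)}. \tag{4.6}$$

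Near $-1$, the function $u_+$ is holomorphic up to a term $(1+\omega)^{a+\lambda}$ times a holomorphic factor. This is its only singularity on the unit circle. By Darboux's method, its Taylor coefficients are $O(k^{-1-a-\operatorname{Re}\lambda})$. For $\operatorname{Re}\lambda>0$ those with $k\ge1$ lie in $\mathcal H$, and so they form the vector $(\lambda-J)^{-1}b$. The same is true of $u_-$ for $\operatorname{Re}\lambda<0$.

Thus (4.6) gives the jump of the resolvent across the imaginary axis. Since $J$ has no kernel, the point $\lambda=0$ carries no spectral mass, and Stone's formula yields
$$b_k(\tau)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\nu(\lambda)\,c_k(\lambda)\,e^{\lambda\tau}d\lambda\qquad(k\ge1).$$
The integrand is regular at $0$, because $c_k(0)=0$. By (2.2), the same formula gives $\dot b_0$ if $c_k$ is replaced by $\lambda$.

The bounds (3.8) and (4.5) allow us to move the contour slightly to the left. We then integrate $\dot b_0$ in time and call the constant of integration $g_0$. For $0<\gamma<|\lambda_1|$ and $\omega\in\mathbb D$, the result is
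$$\boxed{\ \beta(\omega,\tau)=g_0+\frac1{2\pi i}\int_{-\gamma-i\infty}^{-\gamma+i\infty}\frac{\pi N(\lambda)}{D(\lambda)}\,U(\omega,\lambda)\,e^{\lambda\tau}\,d\lambda .\ } \tag{4.7}$$
Setting $\omega=\tau=0$ shows that $g_0$ is a continuous linear functional of $\beta_{\rm in}\in\mathcal S$. By (4.5) and density of polynomials, (4.7) holds for all smooth initial data.

### 4.3. Linear stability and the slow manifold

Let $\gamma>0$ be any number different from all $|\lambda_n|$. Moving the contour in (4.7) to $\operatorname{Re}\lambda=-\gamma$, we cross simple poles and obtain
$$\beta=g_0+\sum_{0<|\lambda_n|<\gamma}g_nU_n(\omega)e^{\lambda_n\tau}+R_\gamma,\qquad g_n=\frac{\pi N(\lambda_n)}{D'(\lambda_n)}\quad(n\geq1). \tag{4.8}$$
Here $R_\gamma$ is the integral along the new line.

By (4.3) and (4.5), the product $NU$ is $O(\langle\lambda\rangle^{-2}e^{\pi|\operatorname{Im}\lambda|})$ on this line. By (3.8), $|D|\ge c\,e^{\pi|\operatorname{Im}\lambda|}$ there. Consequently, for some $s$,
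$$|R_\gamma(\omega,\tau)|\le C\|\beta_{\rm in}\|_s\,e^{-\gamma\tau}. \tag{4.9}$$
This holds **uniformly on $\overline{\mathbb D}$ if $\gamma<a$, and outside any fixed neighborhood of $\omega=-1$ for every $\gamma$.**

Taking $\gamma$ small proves exponential linear stability for every $\epsilon>0$. More precisely, (3.11) leads to two cases.

For $\epsilon<1$ we can choose $|\lambda_1|<\gamma<\min(|\lambda_2|,a)$. The shape perturbation then satisfies
$$\beta(\omega,\tau)-\beta(0,\tau)=g_1\big(U_1(\omega)-1\big)e^{\lambda_1\tau}+O(e^{-\gamma\tau})$$
on the whole closed disk. The initial condition enters the leading term only through $g_1$. This is a nonzero linear functional, since $\kappa_1=1$, so the rate $|\lambda_1|$ is attained outside a hyperplane of initial data. The anomaly at the back that was found in [1] for $\epsilon=1$ is absent from the leading order.

For $\epsilon\ge1$ the same slow manifold governs the relaxation away from the back. On the whole disk, $\beta-g_0=O(e^{-\gamma\tau})$ for every $\gamma<1/\epsilon$.

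### 4.4. Convergence of the eigenfunction expansion

Assume now that $\beta_{\rm in}\in\mathcal S$ extends holomorphically to the region $|y|<r$ around the front, where $0<r\le1$. Fix $r'<r$. We claim that for $\operatorname{Re}\lambda\le0$
$$|N(\lambda)|\le C\langle\lambda\rangle^K\,(r')^{\operatorname{Re}\lambda}\,e^{\pi|\operatorname{Im}\lambda|/2}.$$

Let $\Omega=\overline{\mathbb D}\cup\{|y|\le r'\}$. The boundaries of these two disks meet at right angles, so $s\Omega$ lies in the interior of $\Omega$ for $0<s<1$. Approximating $\beta_{\rm in}(\omega)$ by $\beta_{\rm in}(s\omega)$, we may assume that it is holomorphic near $\Omega$. We only have to check that $C$ depends on finitely many of its derivatives on $\Omega$.

Outside the interior of $\Omega$ we have $|\omega|\ge1$ and $\operatorname{Re}t\le-\log r'$. On bounded parts of this region, (4.2) bounds $|mV|$ by $|1+\omega|^{-K}$ times the right side of the claim. Split $A\beta_{\rm in}$ into its Taylor polynomial at $-1$ and a remainder $O(|1+\omega|^{K+1})$. In (4.4), integrate the polynomial over a large circle and the remainder over $\partial\Omega$. This proves the claim.

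Together with (3.9), it gives $|g_n|\le Cn^K(r')^{-|\lambda_n|}$. On compact subsets of $\mathbb C\setminus(-\infty,-1]$ we also have
$$|U_n|\le Cn^K\max(1,|y|)^{|\lambda_n|}.$$
This follows from (4.1), and near $\omega=1$ from the maximum principle.

Put $\delta=\max(1,|y|)\,e^{-\tau}/r'$. The terms of the eigenfunction series are $O(n^{2K}\delta^{|\lambda_n|})$. For $\omega\in\mathbb D$ and $\gamma=n+\frac12$ large, the integrand of $R_\gamma$ is at most
$$C\langle\lambda\rangle^{2K}\,\delta^{\gamma}\,e^{-(\pi/2-|\operatorname{Im}x|)\,|\operatorname{Im}\lambda|}.$$
Hence $R_\gamma\to0$ when $\delta<1$. Letting $r'\uparrow r$, we arrive at
$$\boxed{\ \beta(\omega,\tau)=\sum_{n=0}^\infty g_nU_n(\omega)e^{\lambda_n\tau}\quad\text{for}\quad e^{-\tau}<r,\quad\Big|\frac{1-\omega}{1+\omega}\Big|e^{-\tau}<r .\ } \tag{4.10}$$

The series converges absolutely and locally uniformly on the part of this region off the cut $(-\infty,-1]$. It represents $\beta$ in $\mathbb D$, by continuity on the unit circle, and it continues $\beta$ analytically beyond. The region is independent of $\epsilon$ and is the one found in [1] for $\epsilon=1$. This proves (III).

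### 4.5. The final shift of the center of mass

It remains to evaluate $g_0$. Define $\ell(\beta)=\sum_{k\ge0}\ell_kb_k$, with
$$\ell_k=\frac{k+1+a}{1+a}\;\frac{\Gamma(a+\frac{k+1}2)\,\Gamma(\frac32)}{\Gamma(\frac{k+3}2)\,\Gamma(a+\frac12)} .$$
The numbers $e_k=\ell_k/(k+1+a)$ satisfy $(k+2)e_{k+1}=(k+2a)e_{k-1}$. By (2.2), $\ell$ is therefore conserved in time. Also $\ell(1)=1$.

By the loop form of the beta integral [11, §5.12], $\ell(\beta)$ is a fixed multiple of
$$\int\omega^{2a}(\omega^2-1)^{-a}A\beta\,d\omega,$$
taken from $0$ around $1$ and back. This holds for polynomials and then, by dilation, for every $\beta\in\mathcal S$ that is holomorphic at $1$.

For polynomial data, (4.10) shows that $\beta(\cdot,\tau)\to g_0$ uniformly on a neighborhood of $[0,1]$. Hence $\ell(\beta_{\rm in})=g_0$. By density,
$$g_0=\sum_{k\ge0}\ell_k\,b_k(0) \tag{4.11}$$
for all smooth data. This completes the proof of (II).

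## 5. Explicit examples

### 5.1. The case $\epsilon=1$

Here
$$U=2\int_0^1s\Big(\frac{1+s\omega}{1-s\omega}\Big)^\lambda ds,\qquad V=\omega^{-2},\qquad F=e^{i\pi\lambda},\qquad D=\sin\pi\lambda .$$
Thus $\lambda_n=-n$, and both sides of the product formula equal 1. Moreover $\ell_k=(k+2)/2$, so that $g_0=\frac12(A\beta_{\rm in})(1)$. This shift and the expansion (4.10) are the results of [1].

### 5.2. Monotone relaxation of an ellipse

For arbitrary $\epsilon$, the initial condition $\beta_{\rm in}=\omega$ describes an elliptical deformation. It has $N=2+a$, so $g_n=\pi(2+a)/D'(\lambda_n)$.

Since $D$ is odd and of exponential type, Hadamard's theorem gives $D(\lambda)=D'(0)\lambda\prod(1-\lambda^2/\lambda_n^2)$. The formula for $\dot b_0$ in Section 4.2 becomes
$$\dot b_0(\tau)=\frac{1+2a}{2(1+a)}\,b_1(\tau)=\frac{2+a}{2D'(0)}\int_{-\infty}^\infty e^{i\xi\tau}\prod_{n\ge1}\Big(1+\frac{\xi^2}{\lambda_n^2}\Big)^{-1}d\xi .$$
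Because the $\lambda_n$ are real, each factor is the Fourier transform of the density $\frac12|\lambda_n|e^{-|\lambda_n\tau|}$. Convolutions of even unimodal densities are even and unimodal. Hence the ellipticity $b_1(\tau)$ decreases monotonically to zero, without overshoot, for every $\epsilon>0$.

Integration over $\tau>0$ gives $g_0=\pi(2+a)/(2D'(0))$. By (3.10) this equals $\ell_1$, in agreement with (4.11).

## Appendix. Estimates for large $\lambda$

### A.1. Upper bounds

With $\omega=\tanh(x/2)$, Eq. (3.1) becomes
$$u_{xx}+(w+a\coth x-\lambda)u_x-\lambda wu=0,\qquad w=\frac{1+a}{\sinh x}. \tag{A.1}$$
For $\omega=\coth(t/2)$ the same equation holds in $t$, with $w$ replaced by $-w$. The vector $Y=(u_x/\lambda,\ u-u_x/\lambda)^T$ satisfies
$$Y_x=(\lambda\Pi+Q)Y,\qquad \Pi=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad Q=\begin{pmatrix}-a\coth x&w\\a\coth x&-w\end{pmatrix}. \tag{A.2}$$

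Put $z=\lambda x$ for $U$ and $z=-\lambda t$ for $V$. After multiplication by $z^2$, the rescaled equations have coefficients holomorphic in $(z,1/\lambda)$ for $|z/\lambda|<\pi$. Their exponents at $z=0$ do not depend on $\lambda$. The Frobenius solutions $U$ and $\lambda^2V$ are therefore holomorphic in these variables. At $1/\lambda=0$ they reduce to Kummer functions:
$$U=M(1+a,1+2a,z),\qquad \lambda^2V=\tfrac14z^2e^{-z}M(2+a,3,z). \tag{A.3}$$
In particular, the vectors $Y_U$ and $Y_V$ are bounded for $|\lambda|\ge1$ and $|z|\le1$.

For $\omega$ in a bounded set, including both edges of the cuts, the segment $sx$ with $0\le s\le1$ stays away from the poles $\pm i\pi$. On it, $\|Q(sx)\|\le C(1+1/|sx|)$, and
$$\frac{d}{ds}|Y|\le\Big(\max(0,\operatorname{Re}\lambda x)+C|x|+\frac Cs\Big)|Y| .$$
Integration from $s=1/|\lambda x|$ to $1$ proves (4.1) for $|\lambda|\ge1$, and the same bound for $U_x$. The maximum principle in $\lambda$ covers $|\lambda|\le1$, after $K$ is increased.

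The same argument in $t$ bounds $V$ and $V_t$. Since $m=\cosh^{2a}(t/2)\,e^{-\lambda t}$, we obtain (4.2). Evaluating $F=\frac12\{U\}$ at $\omega=i$, where $x=-t=i\pi/2$, gives (3.6).

For $|\operatorname{Re}x|$ bounded, (4.3) follows from (4.1). For $\operatorname{Re}x\ge1$, the matrix in (A.2) equals
$$\begin{pmatrix}\lambda-a&0\\a&0\end{pmatrix}+O(e^{-\operatorname{Re}x}).$$
The constant part has a uniformly bounded forward propagator when $\operatorname{Re}\lambda\le a-\delta$ with $\delta>0$. Gronwall's inequality on horizontal rays then bounds $Y_U$ by a multiple of its value at $\operatorname{Re}x=1$. This includes small $\lambda$, since $U_x/\lambda$ is entire in $\lambda$. Thus (4.3) holds on the right half of the disk. On the left half it follows from $U(-\omega,-\lambda)=U(\omega,\lambda)$.

### A.2. The limit (3.7)

Take $x=i\theta$ and $\sigma=i\lambda$, with $\operatorname{Re}\sigma\ge-c$. The definition of $F$ gives, for every $\theta\in(0,\pi)$,
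$$F=-\sigma\,\mu(\theta)\,e^{\sigma(\pi-\theta)}\det(Y_U,Y_V). \tag{A.4}$$
Fix a large $R$ and put $\theta_0=R/|\sigma|$. The statements below hold for $|\sigma|$ sufficiently large in terms of $R$. The constants in $O(\cdot)$ depend only on $a$ and $c$.

For large $z$ with $\operatorname{Re}z\ge-2$, the expansion of Kummer's function [11, §13.7] gives
$$e^{-z}M(1+a,1+2a,z)=\frac{\Gamma(1+2a)}{\Gamma(1+a)}z^{-a}+O(|z|^{-1-a}),$$
$$z^2e^{-z}M(2+a,3,z)=\frac{2z^{1+a}}{\Gamma(2+a)}+O(|z|^a).$$
By Cauchy's estimate, the derivatives of the left sides obey the same $O$-bounds for $\operatorname{Re}z\ge-1$. With (A.3), and $z=\sigma\theta_0$, we obtain
$$(\sigma\sin\theta)^ae^{-\sigma\theta}\,Y_U=\frac{\Gamma(1+2a)}{\Gamma(1+a)}\binom10+O(1/R)\qquad\text{at }\theta=\theta_0, \tag{A.5}$$
$$Y_V=-\frac{z^{1+a}}{2\sigma^2\,\Gamma(2+a)}\left[\binom01+O(1/R)\right]\qquad\text{at }\theta=\pi-\theta_0 . \tag{A.6}$$

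We carry (A.5) across $[\theta_0,\pi-\theta_0]$ by the usual method of approximate diagonalization [12]. Set
$$(\sigma\sin\theta)^ae^{-\sigma\theta}\,Y_U=\Big(I+\frac S\sigma\Big)\tilde Y,\qquad S=\frac1{\sin\theta}\begin{pmatrix}0&-(1+a)\\a\cos\theta&0\end{pmatrix}.$$
On this interval $S/\sigma=O(1/R)$. The substitution removes the off-diagonal part of $Q$ and leaves
$$\tilde Y_\theta=\big[\operatorname{diag}(0,\,-\sigma-2d)+E\big]\tilde Y,\qquad E=O\Big(\frac1{|\sigma|\sin^2\theta}\Big),$$
with $d>0$ as in (3.4). The diagonal part has a forward propagator bounded by $e^{\pi|c|}$, and $\int\|E\|\,d\theta=O(1/R)$. Gronwall's inequality shows that (A.5) holds on the whole interval.

Finally, insert (A.5) and (A.6) into (A.4) at $\theta=\pi-\theta_0$, where $\mu\sim2/\theta_0$. This gives
$$Fe^{-\pi\sigma}=C_a+O(1/R).$$
Since $R$ is arbitrary, (3.7) follows.
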